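\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\St}{\operatorname{St}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\ug}{\underline{g}}

\title[Half twists and the marking graph]{Commuting half twists and the marking graph of a finite-type Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 20F65}

\begin{document}

\begin{abstract}
Ragosta proved that an irreducible finite-type Artin group modulo its center acts geometrically on a graph of markings. We give a short proof that uses only the classical facts about Artin monoids and Coxeter groups. Half twists act on the standardizers of a maximal simplex of parabolic subgroups as commuting permutations, and a single induction on word length shows that this action is transitive. The markings with a given base are then parametrized by a free abelian group, and both kinds of elementary move can be read off in these coordinates.
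\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Braid groups are both Artin groups of finite type and mapping class groups, which suggests carrying tools from surfaces over to the other finite-type Artin groups. Cumplido, Gebhardt, Gonz\'alez-Meneses, and Wiest did this for the curve complex: in their complex $C_{parab}$, irreducible parabolic subgroups take the place of curves \cite{CGGW}. Ragosta did it for the marking graph of Masur and Minsky \cite{MM,Ragosta}. Her markings are maximal simplices of $C_{parab}$ with a transverse subgroup attached to each vertex, and they are joined by twist moves and flip moves. The purpose of this paper is to give a simpler proof of her main theorem.

\begin{thmx}[{\cite[Theorem A]{Ragosta}}]\label{thmx:main}
Let $A$ be an irreducible Artin group of finite type. Its marking graph $\cW$ is connected and locally finite, and the action of $A/Z(A)$ on $\cW$ is geometric, that is, isometric, properly discontinuous, and cocompact.
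\end{thmx}

The proof in \cite{Ragosta} sorts the vertices of a simplex into levels and writes standardizers as ordered products of Garside elements, which are then rearranged level by level. It draws on the theory of normalizers and minimal standardizers of parabolic subgroups \cite{Paris,Godelle,Cumplido,CGGW} and on the classification of finite Coxeter groups. Our proof has no levels or ordered products and does not use the classification. The only results it quotes are the classical ones listed in Section~\ref{sec:artin}.

\subsection{Additional results and an outline of the proof}

\subsubsection{Half twists}
An element $g$ \emph{standardizes} a parabolic subgroup $P$ if $g^{-1}Pg$ is generated by a set $X$ of Artin generators. In that case we put $\tau_Pg=g\Delta_X$, where $\Delta_X$ is the Garside element of $X$, and call $\tau_P$ the \emph{half twist} about $P$. Garside elements of nested subgroups need not commute in $A$. The half twists about the vertices of a simplex $\Sigma$ do commute, because the set $X$ is recomputed at each step. We may therefore write $\tau^v=\prod_{P\in\Sigma}\tau_P^{v_P}$ for $v\in\Z^\Sigma$. Let $\Delta$ be the Garside element of $A$.

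\begin{thmx}\label{thmx:transitive}
If $g$ standardizes a maximal simplex $\Sigma$, then the standardizers of $\Sigma$ are the elements $(\tau^vg)\Delta^m$ with $v\in\Z^\Sigma$ and $m\in\Z$.
\end{thmx}

\subsubsection{Coordinates for markings}
Each standardizer $g$ of $\Sigma$ standardizes exactly one marking $M(\Sigma,g)$ with base $\Sigma$. A transverse subgroup for $P$ detects the exponent $v_P$ and no other, which gives the next result.

\begin{thmx}\label{thmx:coordinates}
If $g$ standardizes a maximal simplex $\Sigma$, then $v\mapsto M(\Sigma,\tau^vg)$ is a bijection from $\Z^\Sigma$ to the set of markings with base $\Sigma$. The standardizers of any marking form a single left coset of $\langle\Delta\rangle$.
\end{thmx}

In these coordinates the elementary moves have an explicit description, from which Theorem~\ref{thmx:main} follows. We also find that $\cW$ is regular of valence $(n-1)(3^{n-2}+2)$ when $A$ has $n\geq2$ Artin generators, so the upper bounds of \cite[Section 7.2]{Ragosta} are attained.

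\subsubsection{Connections to earlier work}
Markings, projections, and elementary moves are all due to Ragosta. Theorem~\ref{thmx:transitive} is a reformulation of \cite[Proposition 3.28]{Ragosta}, and Theorem~\ref{thmx:coordinates} refines \cite[Proposition 6.1, Theorem 6.2, Lemmas 7.4 and 7.6]{Ragosta}. The closest precursor of our half twists is \cite[Lemma 5.4]{Ragosta}, which derives their effect on projections from the theory of ordered products. Our simplification is to start from their commutativity.

The technique of dividing ribbons out of a positive conjugating element comes from Paris \cite{Paris} and Godelle \cite{Godelle}. The combinatorics we need is that of the nested sets of De Concini and Procesi \cite{DCP} and the graph associahedra of Carr and Devadoss \cite{CD}. In a Coxeter group, half twists correspond to the mock reflections of Davis, Januszkiewicz, and Scott \cite{DJS}. Davis and Huang \cite{DH} give a topological description of $C_{parab}$ and of its simplex stabilizers in the pure Artin group. We include proofs of everything we use from these sources.

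\subsubsection{Structure of the paper}
Section~\ref{sec:background} collects background. Theorem~\ref{thmx:transitive} is proved in Section~\ref{sec:standardizers} and Theorem~\ref{thmx:coordinates} in Section~\ref{sec:markings}. Section~\ref{sec:moves} describes the edges of $\cW$, and Section~\ref{sec:action} proves Theorem~\ref{thmx:main}.

\section{Background}\label{sec:background}

\subsection{Finite-type Artin groups}\label{sec:artin}
Let $\Gamma$ be a connected Coxeter graph with vertex set $S$ whose Coxeter group $W$ is finite, and let $A$ be its Artin group. Our convention is that non-adjacent generators commute. Put $n=|S|$. If $n=1$, then $A/Z(A)$ is trivial and $\cW$ is a point, so we assume $n\geq2$. We identify subsets of $S$ with induced subgraphs, and we write $X+t$ and $X-t$ for $X\cup\{t\}$ and $X\setminus\{t\}$. The subgroups of $A$ and $W$ generated by $X$ are $A_X$ and $W_X$. An element of $A$ is \emph{positive} if it is a possibly empty product of elements of $S$.

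We use the following facts; see \cite{BS,Deligne,vdL} for (F1)--(F4) and \cite[Sections 2.4 and 3.3]{BB} for (F5).
\begin{enumerate}[(F1)]
\item The group $A_X$ is the Artin group of $X$, and $A_X\cap S=X$. Two positive words for the same element differ by defining relations. Hence a positive element has a well-defined length and a well-defined set of letters, its \emph{support}.
\item Write $a\pre b$, and call $a$ a \emph{prefix} of $b$, if $a^{-1}b$ is positive. This is a lattice order on $A$, invariant under left multiplication. Its meet and join are written $\wedge$ and $\vee$.
\item Let $\Delta_X$ be the join of $X$, with $\Delta_\varnothing=1$ and $\Delta=\Delta_S$. Every reduced word for the longest element of $W_X$ represents $\Delta_X$, and every reduced word of $W_X$ represents a prefix of $\Delta_X$. Thus $\Delta_X$ has support $X$ and is the product of the $\Delta_C$ over the components $C$ of $X$. Conjugation by $\Delta_X$ permutes $X$; if it sends $Y\subseteq X$ to $Y'$, then it sends $\Delta_Y$ to $\Delta_{Y'}$. The element $\Delta_X^2$ is central in $A_X$. For each $g\in A$, the element $g\Delta^m$ is positive for all large $m$.
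\item If $X$ is nonempty and connected, then $Z(A_X)$ is infinite cyclic, generated by an element $z_X\in\{\Delta_X,\Delta_X^2\}$.
\item In $W$, a word is reduced unless braid relations transform it into a word with two equal consecutive letters, and any two reduced words for the same element differ by braid relations. If no reduced word for $w$ begins with a letter of $X$, then $\ell(uw)=\ell(u)+\ell(w)$ for all $u\in W_X$.
\end{enumerate}

\subsection{The complex of irreducible parabolic subgroups}
A \emph{tube} is a nonempty connected subset of $S$; we allow $S$ itself. An \emph{irreducible parabolic subgroup} is a subgroup $P=gA_Xg^{-1}$ with $X$ a tube. The element $z_P=gz_Xg^{-1}$ is the generator of $Z(P)$ with positive exponent sum, so it depends only on $P$. The vertices of $C_{parab}$ are the irreducible parabolic subgroups other than $A$, and a finite set of vertices is a simplex if the corresponding elements $z_P$ commute pairwise \cite{CGGW}.

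We say that $g$ \emph{standardizes} $P$ if $g^{-1}Pg=A_Y$ for some $Y\subseteq S$. Then $Y$ is a tube, because the rank of $Z(A_Y)$ is the number of components of $Y$, and $g^{-1}z_Pg=z_Y$ is positive. For a collection $\mathcal P$ of irreducible parabolic subgroups, $\St(\mathcal P)$ denotes the set of elements that standardize every member of $\mathcal P$.

\subsection{Nested sets}
Two tubes are \emph{separated} if their union is disconnected. They are \emph{compatible} if they are separated or one contains the other. A \emph{nested set} is a set of pairwise compatible tubes. Note that
\begin{equation}\label{eq:component}
\text{a tube contained in $U\subseteq S$ is compatible with every component of $U$.}
\end{equation}
The next lemma is standard: maximal nested sets and exchanges are the vertices and edges of the graph associahedron of $\Gamma$ \cite{CD}.

\begin{lemma}\label{lem:nested}
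Let $\cN$ be a maximal nested set.
\begin{enumerate}[\upshape(a)]
\item The set $\cN$ has $n$ members. Each $t\in S$ lies in a smallest member $T_t$, every member has this form, and the components of $T_t-t$ belong to $\cN$.
\item For each $X\in\cN$ other than $S$, exactly one tube $X^*$ is incompatible with $X$ and compatible with all other members. Replacing $X$ by $X^*$ gives a maximal nested set. We call this an \emph{exchange}.
\item Any two maximal nested sets are joined by a sequence of exchanges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given a total order $<$ on $S$, let $\cN_<$ consist of all components of all initial segments. It is nested by \eqref{eq:component}. Its members are the $n$ distinct tubes $T_t$, where $T_t$ is the component of $t$ in $\{s:s\leq t\}$. Every member containing $t$ contains $T_t$, and the components of $T_t-t$ are components of $\{s:s<t\}$. So $\cN_<$ has the stated properties.

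Now list the members $X_1,\dots,X_m=S$ of $\cN$ by nondecreasing size, and order $S$ so that each $X_1\cup\dots\cup X_i$ is an initial segment. Each tube before $X_i$ is contained in $X_i$ or separated from it, so $X_i$ is a component of this segment. Thus $\cN\subseteq\cN_<$, and equality holds by maximality. In particular, a nested set is maximal exactly when it has $n$ members.

(b) Write $X=T_x$, and let $T=T_t$ be the smallest member properly containing $X$. Then $t\notin X$, so $X$ lies in a component of $T-t$. By (a) and the choice of $T$, it equals that component, and so $t$ is adjacent to $X$. Let $X^*$ be the component of $t$ in $T-x$. It contains $t$ and not $x$, so it is incompatible with $X$. Every other member of $\cN$ contains $T$, is separated from $T$, or lies in $T-x$, and is therefore compatible with $X^*$. Replacing $X$ by $X^*$ gives a nested set $\cN'$ with $n$ members, which is maximal.

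Let $Y$ be any tube with the stated property. It is compatible with $T$ and not with $X\subseteq T$, so $Y\subseteq T$. If $x\in Y$, then $Y$ contains every component of $X-x$, since these are compatible with $Y$, are adjacent to $x$, and do not contain $x$. This would give $X\subseteq Y$. Hence $Y\subseteq T-x$, and $Y$ is compatible with $X^*$ by \eqref{eq:component}. So $Y\in\cN'\setminus\cN=\{X^*\}$.

(c) Transposing two consecutive elements $t<t'$ of a total order changes only the initial segment $\{s:s\leq t\}$. The components of this segment other than $T_t$ are also components of $\{s:s<t\}$. So $\cN_<$ loses at most one member, and by (b) it is unchanged or undergoes an exchange. Such transpositions connect any two total orders.
\end{proof}

\section{Ribbons, standardizers, and half twists}\label{sec:standardizers}

\subsection{Ribbons}
For $X\subseteq S$ and $t\in S\setminus X$, the \emph{elementary ribbon} is the positive element $r_{X,t}=\Delta_X^{-1}\Delta_{X+t}$. By (F3), $r_{X,t}^{-1}Xr_{X,t}\subseteq S$. We need two further properties of this element. For the first, compare \cite[Lemma 4.4]{CGGW} and \cite[Lemma 3.20]{Ragosta}; the second is a form of the division argument of \cite{Paris,Godelle}.

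\begin{lemma}\label{lem:ribbon}
Let $r=r_{X,t}$.
\begin{enumerate}[\upshape(a)]
\item We have $t\pre r$. If $X+t$ is connected, then the support of $r$ contains $X$.
\item If $h$ is positive and $t\pre\Delta_X^kh$ for some $k\geq1$, then $r\pre h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t=s_1,\dots,s_m$ be a path of distinct vertices in $X+t$. No braid relation applies to the word $s_1\cdots s_m$, so it is the only reduced word for its image in $W$. Its first letter is not in $X$. By (F5) and (F3), $\Delta_Xs_1\cdots s_m\pre\Delta_{X+t}$, that is, $s_1\cdots s_m\pre r$. Both claims follow.

(b) Both $\Delta_X$ and $t$ are prefixes of $\Delta_X^kh$, hence so is their join $\Delta_Xr$. Thus $r\pre\Delta_X^{k-1}h$. If $k=1$, we are done. Otherwise $t\pre\Delta_X^{k-1}h$ by (a), and we induct on $k$.
\end{proof}

The following consequence replaces \cite[Lemma 3.23]{Ragosta} and the case of \cite[Theorem 2.2]{CGGW} that we need.

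\begin{lemma}\label{lem:crossing}
If $X$ and $Y$ are incompatible tubes and $k\geq1$, then $\Delta_X^{-k}z_Y\Delta_X^k$ is not positive. In particular, two tubes $X$ and $Y$ are compatible if and only if $z_X$ and $z_Y$ commute.
\end{lemma}

\begin{proof}
Since $X\cup Y$ is connected and $X\not\subseteq Y$, some $t\in X\setminus Y$ is adjacent to $Y$. If the element in question is positive, then $t\pre\Delta_X^k\pre z_Y\Delta_X^k$, so $r_{Y,t}\pre\Delta_X^k$ by Lemma~\ref{lem:ribbon}(b). Comparing supports using Lemma~\ref{lem:ribbon}(a) gives $Y\subseteq X$, a contradiction.

Taking $\Delta_X^k=z_X$ shows that $z_X$ and $z_Y$ do not commute. For compatible tubes they commute by (F4) or by the defining relations.
\end{proof}

\subsection{Standardizers and maximal simplices}
For a simplex $\Sigma$ and $g\in\St(\Sigma)$, put
\[
\cN(\Sigma,g)=\{S\}\cup\{X: gA_Xg^{-1}\in\Sigma\}.
\]
The next statement corresponds to \cite[Propositions B and D]{Ragosta}. The first step of its proof is a form of Cumplido's theorem on minimal standardizers \cite{Cumplido}, and the second is the argument applied to pairs of subgroups in \cite{CGGW} and \cite[Lemma 3.2]{Ragosta}.

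\begin{proposition}\label{prop:simplices}
Every simplex has a standardizer, and a simplex is maximal if and only if it has $n-1$ vertices. For each $g\in A$, the map $\Sigma\mapsto\cN(\Sigma,g)$ is a bijection from the maximal simplices standardized by $g$ to the maximal nested sets.
\end{proposition}

\begin{proof}
We claim that $g\wedge z_Pg$ standardizes $P$, for every vertex $P$ and every $g\in A$. Replacing $P$ by $g^{-1}Pg$, we may assume $g=1$. By (F3) there is a positive $h$ such that $hPh^{-1}=A_X$ for some $X$; choose $h$ as short as possible. Suppose that $t\in S$ is a prefix of both $h$ and $z_Xh$. If $t\in X$, then $t^{-1}h$ is a shorter choice. If $t\notin X$, then $r_{X,t}^{-1}h$ is a shorter choice by Lemma~\ref{lem:ribbon}. Hence $h\wedge z_Xh=1$. Multiplying by $h^{-1}$ gives $1\wedge z_P=h^{-1}$, which proves the claim.

It follows that $g$ standardizes $P$ if and only if $g\pre z_Pg$. Suppose that $g$ standardizes $Q$ and that $z_P$ and $z_Q$ commute. Then
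\[
g\wedge z_Pg\ \pre\ z_Qg\wedge z_Pz_Qg\ =\ z_Q(g\wedge z_Pg),
\]
so $g\wedge z_Pg$ standardizes both $P$ and $Q$. We can therefore standardize the vertices of a simplex one after another without disturbing the earlier ones.

By Lemma~\ref{lem:crossing}, the map $\Sigma\mapsto\cN(\Sigma,g)$ identifies the simplices standardized by $g$ with the nested sets containing $S$. By Lemma~\ref{lem:nested}(a), every simplex thus lies in a simplex with exactly $n-1$ vertices. The remaining assertions follow.
\end{proof}

\subsection{Half twists}

\begin{definition}
Let $P$ be an irreducible parabolic subgroup. The \emph{half twist} about $P$ is the map $\tau_P\colon\St(P)\to\St(P)$ given by $\tau_Pg=g\Delta_X$, where $g^{-1}Pg=A_X$.
\end{definition}

Since $\Delta_X$ normalizes $A_X$, this map is a permutation, and $\tau_P^kg=g\Delta_X^k$ for all $k\in\Z$. We allow $P=A$, in which case $\tau_P$ is right multiplication by $\Delta$.

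\begin{lemma}\label{lem:commute}
If $z_P$ and $z_Q$ commute, then $\tau_P$ and $\tau_Q$ restrict to commuting permutations of $\St(P)\cap\St(Q)$.
\end{lemma}

\begin{proof}
Let $P=gA_Xg^{-1}$ and $Q=gA_Yg^{-1}$. By Lemma~\ref{lem:crossing} and symmetry, we may assume that $Y$ is contained in $X$ or separated from it. In both cases $\Delta_Y$ normalizes $A_X$, while $\Delta_X^{\pm1}$ conjugates $Y$ to a tube $Y'$ and $\Delta_Y$ to $\Delta_{Y'}$. So $g\Delta_X^{\pm1}$ and $g\Delta_Y^{\pm1}$ standardize both subgroups, and
\[
\tau_P\tau_Qg=g\Delta_Y\Delta_X=g\Delta_X\Delta_{Y'}=\tau_Q\tau_Pg.\qedhere
\]
\end{proof}

Thus, for any simplex $\Sigma$, the half twists about the members of $\Sigma\cup\{A\}$ generate an abelian group of permutations of $\St(\Sigma)$. The orbit of $g$ consists of the elements $(\tau^vg)\Delta^m$, where $\tau^v=\prod_{P\in\Sigma}\tau_P^{v_P}$. Theorem~\ref{thmx:transitive} says that there is only one orbit when $\Sigma$ is maximal.

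\begin{proof}[Proof of Theorem~\ref{thmx:transitive}]
Let $g,g'\in\St(\Sigma)$. After multiplying $g'$ on the right by a power of $\Delta$, we may assume that $h=g^{-1}g'$ is positive. We show that $g$ and $g'$ lie in the same orbit by induction on the length of $h$.

If $h\neq1$, choose $t\in S$ with $t\pre h$. Let $T$ be the smallest member of $\cN(\Sigma,g)$ containing $t$, and let $X=T-t$. For each component $C$ of $X$, the subgroup $P_C=gA_Cg^{-1}$ is a vertex of $\Sigma$ by Lemma~\ref{lem:nested}(a), so $h^{-1}z_Ch=(g')^{-1}z_{P_C}g'$ is positive. Since $\Delta_X^2$ is a product of positive powers of the $z_C$, the element $h^{-1}\Delta_X^2h$ is positive too. Hence $t\pre h\pre\Delta_X^2h$, and Lemma~\ref{lem:ribbon}(b) shows that $r=\Delta_X^{-1}\Delta_T$ is a prefix of $h$.

Each $\Delta_C$ lies in $A_T$ and commutes with the other components of $X$. So $gr$ is obtained from $g$ by applying the inverse half twist about each $P_C$ and then the half twist about $gA_Tg^{-1}$. Thus $gr$ lies in the orbit of $g$, and $(gr)^{-1}g'=r^{-1}h$ is positive and shorter than $h$.
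\end{proof}

\section{Markings}\label{sec:markings}

\subsection{Definition and existence}

\begin{definition}[{\cite[Definition 4.1]{Ragosta}}]
Let $P$ be a vertex of a maximal simplex $\Sigma$. A \emph{transverse element} for $P$ in $\Sigma$ is an irreducible parabolic subgroup $Q$ such that
\begin{enumerate}[(1)]
\item for $R\in\Sigma$, the elements $z_Q$ and $z_R$ commute exactly when $R\neq P$, and
\item $\St(\Sigma\cup\{Q\})$ is nonempty.
\end{enumerate}
A \emph{marking} with \emph{base} $\Sigma=\{P_1,\dots,P_{n-1}\}$ is a set of pairs $M=\{(P_i,Q_i)\}$ in which each $Q_i$ is a transverse element for $P_i$ in $\Sigma$.
\end{definition}

We write $\St(M)$ for the set of elements that standardize all the $P_i$ and all the $Q_i$. The group $A$ acts on markings by conjugation, its center acts trivially, and $\St(x\cdot M)=x\St(M)$.

Let $g\in\St(\Sigma)$ and $P=gA_Xg^{-1}\in\Sigma$. By Lemma~\ref{lem:crossing} and Lemma~\ref{lem:nested}(b), applied to $\cN(\Sigma,g)$, the element $g$ standardizes exactly one transverse element for $P$, namely $gA_{X^*}g^{-1}$. So $g$ standardizes exactly one marking with base $\Sigma$. We denote it by $M(\Sigma,g)$.

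\subsection{Transverse projections}

\begin{proposition}\label{prop:projection}
Let $Q$ be a transverse element for $P$ in $\Sigma$, and let $g\in\St(\Sigma)$. There is a unique integer $k$ such that $\tau_P^kg$ standardizes $Q$. Denoting it by $\pi_g(P,Q)$, we have
\[
(\tau^vg)\Delta^m\in\St(Q)\iff v_P=\pi_g(P,Q)
\]
for all $v\in\Z^\Sigma$ and $m\in\Z$. In particular, $\pi_{\tau^vg}(P,Q)=\pi_g(P,Q)-v_P$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:commute}, the half twists about $A$ and about the vertices of $\Sigma$ other than $P$ permute $\St(\Sigma\cup\{Q\})$. So whether $(\tau^vg)\Delta^m$ standardizes $Q$ depends only on $v_P$. At least one value of $v_P$ works, by condition (2) and Theorem~\ref{thmx:transitive}.

If two values worked, there would be $h$ and $k\geq1$ such that $h$ and $\tau_P^kh$ both standardize $P$ and $Q$. Write $P=hA_Xh^{-1}$ and $Q=hA_Yh^{-1}$. Then $\Delta_X^{-k}z_Y\Delta_X^k$ is positive, although $z_X$ and $z_Y$ do not commute. This contradicts Lemma~\ref{lem:crossing}.
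\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:coordinates}]
Let $M=\{(P_i,Q_i)\}$ have base $\Sigma$, and define $u\in\Z^\Sigma$ by $u_{P_i}=\pi_g(P_i,Q_i)$. By Proposition~\ref{prop:projection}, the element $(\tau^vg)\Delta^m$ standardizes $M$ if and only if $v=u$. Hence $M=M(\Sigma,\tau^vg)$ for exactly one $v$, namely $u$. By Theorem~\ref{thmx:transitive}, $\St(M)=(\tau^ug)\langle\Delta\rangle$.
\end{proof}

We call the integers $\pi_g(P_i,Q_i)$ the \emph{coordinates} of $M$ with respect to $g$.

\subsection{Marking stabilizers}
Let $K$ be the set of markings standardized by the identity.

\begin{corollary}\label{cor:orbits}
The set $K$ is in bijection with the finite set of maximal nested sets, and every marking is a translate of a member of $K$. The stabilizer of a marking in $A/Z(A)$ has order at most $2$.
\end{corollary}

\begin{proof}
The bijection is $M(\Sigma,1)\mapsto\cN(\Sigma,1)$, by Proposition~\ref{prop:simplices}. Given a marking $M$, write $\St(M)=g\langle\Delta\rangle$. Then $g^{-1}\cdot M\in K$. An element fixing $M$ preserves $\St(M)$, so it lies in $g\langle\Delta\rangle g^{-1}$, and $\Delta^2$ is central.
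\end{proof}

\section{Elementary moves}\label{sec:moves}

\subsection{Definition}
Flip moves are defined in \cite{Ragosta} using a preferred standardizer $\ug$ of each maximal simplex, the canonical positive standardizer. We do not need its construction: fix any choice of $\ug\in\St(\Sigma)$ for each maximal simplex $\Sigma$. Proposition~\ref{prop:moves} will show that all choices give the same graph.

Let $M=\{(P_i,Q_i)\}$ be a marking with base $\Sigma$, and fix an index $j$. Put
\[
\Sigma'=(\Sigma\setminus\{P_j\})\cup\{Q_j\},\qquad k_i=\pi_{\ug}(P_i,Q_i),\qquad g'=\tau_{P_j}^{k_j}\ug.
\]
The simplex $\Sigma'$ has $n-1$ vertices, so it is maximal. The element $g'$ standardizes $\Sigma\cup\Sigma'$, and $P_j$ is a transverse element for $Q_j$ in $\Sigma'$.

\begin{definition}[{\cite[Definitions 7.1--7.3]{Ragosta}}]
A \emph{twist} of $M$ at $j$ replaces $Q_j$ by its conjugate under $z_{P_j}$ or $z_{P_j}^{-1}$. A \emph{flip} of $M$ at $j$ is a marking $M'=\{(Q_j,P_j)\}\cup\{(P_i,Q_i'):i\neq j\}$ such that
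\begin{equation}\label{eq:flip}
|k_i-\pi_{g'}(P_i,Q_i')|\leq1\qquad\text{for all }i\neq j.
\end{equation}
The vertices of the \emph{marking graph} $\cW$ are the markings, and two of them are adjacent if one is a twist or a flip of the other. Edges have length $1$.
\end{definition}

The two integers compared in \eqref{eq:flip} are the projections $\pi_{\{P_i\}}(Q_i)$ and $\tilde\pi_{\{P_i\}}(Q_i')$ of \cite[Definitions 5.8 and 5.9]{Ragosta}. To see this, evaluate those definitions at the standardizer $\ug$, whose own projections are zero.

\subsection{A locally finite graph}

\begin{proposition}\label{prop:moves}
With the notation above, let $g\in\St(M)$.
\begin{enumerate}[\upshape(a)]
\item The twists of $M$ at $j$ are the markings $z_{P_j}^{\pm1}\cdot M=M(\Sigma,\tau_{P_j}^{\pm e}g)$, for some $e\in\{1,2\}$.
\item The flips of $M$ at $j$ are the markings $M(\Sigma',\tau^vg)$ with $v\in\{-1,0,1\}^{\Sigma\cap\Sigma'}$.
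\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $P_j=gA_Xg^{-1}$ and $z_X=\Delta_X^e$. By Lemma~\ref{lem:crossing}, every subgroup in $M$ other than $Q_j$ has the form $gA_Yg^{-1}$ with $Y$ compatible with $X$. Then $z_X$ lies in $A_Y$ or centralizes it, so $z_{P_j}$ normalizes this subgroup. Hence the twists are $z_{P_j}^{\pm1}\cdot M$. They have base $\Sigma$ and are standardized by $z_{P_j}^{\pm1}g=\tau_{P_j}^{\pm e}g$.

(b) Multiplying $g$ on the right by a power of $\Delta$ does not change the markings $M(\Sigma',\tau^vg)$. By Theorem~\ref{thmx:coordinates} we may therefore take
\[
g=\Big(\prod_i\tau_{P_i}^{k_i}\Big)\ug=\Big(\prod_{i\neq j}\tau_{P_i}^{k_i}\Big)g'.
\]
The last product involves only vertices of $\Sigma'$. Let $M'$ be any marking with base $\Sigma'$, and let $Q_i'$ be its transverse element for $P_i$, where $i\neq j$. Proposition~\ref{prop:projection}, applied to $\Sigma'$, gives
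\[
\pi_g(P_i,Q_i')=\pi_{g'}(P_i,Q_i')-k_i.
\]
So \eqref{eq:flip} says that the coordinates of $M'$ with respect to $g$ lie in $\{-1,0,1\}$ at the vertices of $\Sigma\cap\Sigma'$. Moreover, $P_j$ is the unique transverse element for $Q_j$ that $g$ standardizes, so $(Q_j,P_j)\in M'$ if and only if the coordinate at $Q_j$ is $0$. Theorem~\ref{thmx:coordinates} now gives the claim.
\end{proof}

\begin{corollary}\label{cor:valence}
Every vertex of $\cW$ has valence $(n-1)(3^{n-2}+2)$.
\end{corollary}

\begin{proof}
A twist is undone by a twist. A flip $M'=M(\Sigma',\tau^vg)$ is undone by a flip, since $\tau^vg\in\St(M')$ and $M=M(\Sigma,\tau^{-v}\tau^vg)$. So Proposition~\ref{prop:moves} lists all neighbors of $M$: two twists and $3^{n-2}$ flips for each of the $n-1$ indices. Any two of these differ in their bases or in their coordinates with respect to $g$.
\end{proof}

\section{A geometric action}\label{sec:action}

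\subsection{Action by isometries}

\begin{lemma}\label{lem:isometries}
The group $A/Z(A)$ acts on $\cW$ by graph automorphisms.
\end{lemma}

\begin{proof}
For $x\in A$, the definitions give
\[
x\cdot M(\Sigma,g)=M(x\Sigma x^{-1},xg),\qquad x\,(\tau_Pg)=\tau_{xPx^{-1}}(xg),\qquad xz_Px^{-1}=z_{xPx^{-1}}.
\]
By Proposition~\ref{prop:moves}, $x$ carries the twists and flips of $M$ to those of $x\cdot M$.
\end{proof}

\subsection{A connected graph}
As in \cite[Section 9]{Ragosta}, we first connect $K$ and then join it to its translates by the generators.

\begin{lemma}\label{lem:connected}
The graph $\cW$ is connected.
\end{lemma}

\begin{proof}
If the nested sets of two members of $K$ differ by an exchange, then the two markings differ by a flip, by Proposition~\ref{prop:moves}(b) with $g=1$ and $v=0$. By Lemma~\ref{lem:nested}(c), $K$ lies in a single component $\cW_0$ of $\cW$.

For $s\in S$, the tube $\{s\}$ belongs to some maximal nested set, so some $M\in K$ has $\langle s\rangle$ in its base. Since $z_{\langle s\rangle}=s$, the marking $s\cdot M$ is a twist of $M$ by Proposition~\ref{prop:moves}(a). Hence $s$ preserves $\cW_0$. So all of $A$ preserves $\cW_0$, and $\cW_0=\cW$ by Corollary~\ref{cor:orbits}.
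\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:main}]
The graph $\cW$ is connected by Lemma~\ref{lem:connected} and locally finite by Corollary~\ref{cor:valence}. The group $A/Z(A)$ acts on it by isometries by Lemma~\ref{lem:isometries}. By Corollary~\ref{cor:orbits}, the vertex stabilizers are finite and there are finitely many orbits of vertices. On a locally finite graph, the first property gives proper discontinuity and the second gives cocompactness.
\end{proof}

\end{document}
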